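\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\St}{\mathcal H}
\newcommand{\PH}{\mathbb P\mathcal H}
\newcommand{\PL}{\mathbb P\mathcal L}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Andr\'e--Oort for strata of differentials]{Andr\'e--Oort for strata of differentials: counterexamples and a corrected form}
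\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Benirschke's Andr\'e--Oort conjecture for strata of differentials in genus zero holds with at most three poles and fails for every larger number of poles. The conjecture of Klingler and Lerer for holomorphic strata fails in every genus $g\ge3$. The genus zero counterexamples belong to a class of varieties that we call cyclotomic. They are the only counterexamples whose residues move in at most one parameter. If all zeros are simple, then in a subvariety of any dimension all but finitely many arithmetic points lie on positive-dimensional cyclotomic subvarieties.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{stratum} $\St=\St(\mu)$ classifies compact Riemann surfaces with a differential $\omega$ whose zeros and poles have the orders listed in $\mu$. It is an algebraic variety, and the absolute and relative periods of $\omega$ are local analytic coordinates on it. We work in $\PH=\St/\CC^*$, with projectivized periods.

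An irreducible subvariety $S\subseteq\PH$ is \emph{bi-algebraic} if the periods of a local branch of $S$ have a Zariski closure of dimension $\dim S$. It is \emph{$\Qb$-bi-algebraic} if moreover $S$ and this closure are defined over $\Qb$. A point is \emph{arithmetic} if it is defined over $\Qb$ and the ratios of its periods are algebraic.

\begin{conj}[Andr\'e--Oort for strata]\label{conj}
An irreducible subvariety $S\subseteq \PH$ in which arithmetic points are Zariski dense is $\Qb$-bi-algebraic. If the residues do not vanish identically on $S$, then the fibers of the residue map on the cone over $S$ are affine-linear in period coordinates.
\end{conj}

For holomorphic strata this is due to Klingler and Lerer \cite[Conj.~2.13]{KL}; see also the survey \cite{Baldi}. The version for genus zero is due to Benirschke \cite[Conj.~1.8]{Ben}. Alongside an Ax--Schanuel theorem, he proves it when $S$ has constant residues and when $S$ is already bi-algebraic \cite[Thm.~1.9]{Ben}. The latter case includes families of exact differentials and varieties of fiber rank zero. Of the related conjectures in \cite{KL}, Ax--Lindemann was proved by Bakker and Tsimerman \cite{BT}, and the linearity of bi-algebraic varieties was disproved by Deroin and Matheus \cite{DM}. We know of no earlier counterexample to Conjecture~\ref{conj}.

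\subsection{The range of validity of the conjecture}

\begin{thm}\label{thm:poles}
Let $\St$ be a stratum in genus zero with $p$ poles.
\begin{enumerate}
\item If $p\le3$, then Conjecture~\ref{conj} holds for $\St$. If there are also at least two zeros, then all but finitely many arithmetic points are exact differentials.
\item If $p\ge4$, all poles are simple and there are two zeros, then Conjecture~\ref{conj} fails for $\St$. For every $0<k<\dim\PH$ there is a $k$-dimensional subvariety which has Zariski dense arithmetic points and is not bi-algebraic.
\end{enumerate}
\end{thm}

The simplest counterexample is the curve
\[
\omega_t=\frac{z\,dz}{(z^3-1)(z-t)},\qquad
\int_0^\infty\omega_t\in-\frac{t\log t}{t^3-1}+2\pi i\,\Qb(t).
\]
The ratios of the residues are non-constant rational functions of $t$, and the relative period is transcendental. So the curve is not bi-algebraic. Yet $\omega_t$ is arithmetic for every root of unity $t$ with $t^3\neq1$. The same mechanism works with a CM elliptic curve in place of $\Gm$.

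\begin{thm}\label{thm:hol}
For every $g\ge3$, some stratum of holomorphic differentials of genus $g$ contains a curve which has infinitely many arithmetic points and is not bi-algebraic. For $g=3,4$ one can take the principal stratum.
\end{thm}

\subsection{Cyclotomic varieties and Andr\'e--Oort in genus zero}
We now describe what replaces the conjecture in genus zero. Label the zeros $x_0,\dots,x_m$ and the poles $y_1,\dots,y_p$, and let $\Lambda=\{\ell\in\ZZ^p\mid\sum\ell_j=0\}$. The residues form a vector $R\in\Lambda_\CC$. When $R\ne0$ we write $r=[R]\in\PP(\Lambda_\CC)$. For $S\subseteq\PH$, let $L_S\subseteq\Lambda_\QQ$ be the smallest subspace whose complexification contains all residue vectors on $S$.

For $\ell\in\Lambda$, let $f_\ell$ be the rational function with divisor $\sum\ell_jy_j$ and $f_\ell(x_0)=1$, and put $w_i^\ell=f_\ell(x_i)$. A subspace $L\subseteq\Lambda_\QQ$ gives a morphism
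\[
w_L=(w_i^\ell)_{i,\ell}\colon\PH\to\Gm^{m\dim L},
\]
where $1\le i\le m$ and $\ell$ runs through a basis of $L\cap\Lambda$. Finally, write $\omega=dG+\eta$, where $\eta$ has at most simple poles and $G$ is rational with $G(x_0)=0$. The \emph{log stratum} $\mathcal L\subseteq\St$ of \cite{Ben} is defined by $G(x_1)=\dots=G(x_m)=0$. It equals $\St$ if all poles are simple.

\begin{definition}
An irreducible subvariety $S\subseteq\PH$ defined over $\Qb$ is \emph{cyclotomic} if it consists of exact differentials, or if $S\subseteq\PL$ and $w_{L_S}(S)$ is Zariski dense in a torsion coset.
\end{definition}

Arithmetic points are Zariski dense in every cyclotomic variety (Lemma~\ref{lem:cyc}). The next two theorems are converses. The first extends the constant residue case of \cite[Thm.~1.9]{Ben}.

\begin{thm}[One-parameter residues]\label{thm:one}
Let $\St$ be a stratum in genus zero, and let $S\subseteq\PH$ be irreducible with Zariski dense arithmetic points and $\dim r(S)\le1$. Then $S$ is cyclotomic or satisfies the conclusion of Conjecture~\ref{conj}. A curve has infinitely many arithmetic points if and only if it is cyclotomic.
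\end{thm}

Neither alternative can be omitted, see Section~\ref{sec:ex}. The second converse has no hypothesis on $S$. Call an arithmetic point of $S$ \emph{isolated} if it lies on no positive-dimensional cyclotomic subvariety of $S$. Let $h(s)$ be the logarithmic Weil height of the vector of all cross-ratios of the marked points.

\begin{thm}[Finiteness of isolated points]\label{thm:iso}
Let $\St$ be a stratum in genus zero and $S\subseteq\PH$ any subvariety.
\begin{enumerate}
\item If all zeros are simple, then $S$ has only finitely many isolated arithmetic points.
\item In any stratum, the isolated arithmetic points of $S$ satisfy $[\QQ(s):\QQ]\le c(S,\varepsilon)(1+h(s))^\varepsilon$ for every $\varepsilon>0$.
\end{enumerate}
\end{thm}

So with simple zeros, arithmetic points are Zariski dense in a positive-dimensional irreducible variety exactly when its positive-dimensional cyclotomic subvarieties are. We do not know whether (1) holds in all strata with multiple zeros. We also do not decide Conjecture~\ref{conj} in genus two.

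\subsection{Methods}
The positive results use the strategy of Pila and Zannier \cite{PZ} in the form developed by Habegger and Pila \cite{HP}. The new ingredients are two height estimates. Proposition~\ref{prop:height} bounds the height of an arithmetic point by that of its residues. Its use of the product formula is modeled on Ingram's bound for post-critically finite polynomials \cite{Ing}. Proposition~\ref{prop:height2} combines Habegger's method \cite{Hab} with a rigidity property of differentials with simple zeros. The residues behave like a tangency condition on a multiplicative relation, and such conditions were studied for plane curves by March\'e and Maurin \cite{MM}.

\section{Periods and arithmetic points in genus zero}

Until Section~\ref{sec:hol} the genus is zero, so $\PH=\mathcal M_{0,m+1+p}$. Let $e_i$ be the order of the zero $x_i$ and $b_j$ the order of the pole $y_j$. With one pole, or with at most one zero, the projectivized periods are rational functions over $\QQ$. Every irreducible subvariety over $\Qb$ is then cyclotomic and satisfies Conjecture~\ref{conj}, and there is nothing to prove. We therefore assume $m\ge1$ and $p\ge2$.

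Write $w=w_{\Lambda_\QQ}$. If $x_0=0$, $y_1=1$, $y_p=\infty$, its coordinates are $1-x_i/y_j$. Hence $w$ is a locally closed embedding into a torus. For $\ell\in\Lambda_\CC$ put $\eta_\ell=\sum\ell_j\,dz/(z-y_j)$ and $\log w_i^\ell=\int_{x_0}^{x_i}\eta_\ell$. The period coordinates are $2\pi iR$ and
\begin{equation}\label{eq:per}
\int_{x_0}^{x_i}\omega=G(x_i)+\log w_i^R .
\end{equation}
If $m=1$ we take $x_0=\infty$ and $x_1=0$, so that
\begin{equation}\label{eq:two}
\omega=\frac{z^{e_1}\,dz}{\prod_j(z-y_j)^{b_j}},\qquad w_1^\ell=\prod_jy_j^{\ell_j}.
\end{equation}
In this case $w$ identifies $\PH$ with an open subset of $\Gm^p/\Gm$.

The next lemma restates \cite[Lemma~7.1]{Ben}.

\begin{lemma}[Arithmetic points]\label{lem:arith}
A point $s\in\PH(\Qb)$ is arithmetic if and only if it is exact, or $s\in\PL$ and $w_{L_s}(s)$ is torsion.
\end{lemma}

\begin{proof}
Scale $\omega$ to be defined over $\Qb$. The case $R=0$ is clear. Otherwise write $R=\sum c_k\ell^{(k)}$ in a basis of $L_s\cap\Lambda$. The $c_k\in\Qb$ are linearly independent over $\QQ$, by minimality of $L_s$. The point is arithmetic if and only if $G(x_i)+\sum_kc_k\log w_i^{\ell^{(k)}}\in2\pi i\Qb$ for all $i$.

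Let $\mathbb L$ be the $\QQ$-vector space of logarithms of algebraic numbers. Baker's theorem \cite[Thm.~2.1]{Baker} says that $\Qb\oplus(\Qb\otimes_\QQ\mathbb L)\to\CC$ is injective. So the condition means that $G(x_i)=0$ and that every $\log w_i^{\ell^{(k)}}$ lies in $2\pi i\QQ$.
\end{proof}

Laurent's theorem \cite{Lau} states that an irreducible subvariety of a torus with Zariski dense torsion points is a torsion coset.

\begin{lemma}\label{lem:cyc}
Arithmetic points are Zariski dense in a cyclotomic variety. Conversely, let $S\subseteq\PL$ be irreducible and $L\supseteq L_S$. If $w_L$ is torsion on a Zariski dense set of $\Qb$-points of $S$, then $S$ is cyclotomic.
\end{lemma}

\begin{proof}
For $L'\subseteq L$, the map $w_{L'}$ is $w_L$ followed by a homomorphism. Torsion points are dense in a torsion coset, so the first claim follows from Lemma~\ref{lem:arith}. The second follows from Laurent's theorem.
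\end{proof}

A sequence in an irreducible variety is \emph{generic} if every proper closed subset contains only finitely many of its terms. We use the standard inequality $h(s)\ll1+h(\varphi(s))$ for a morphism $\varphi$ with finite fibers.

\section{Heights of arithmetic points}

\begin{prop}\label{prop:height}
Every non-exact arithmetic point satisfies $h(s)\ll1+h(r(s))$, with a constant depending only on $\mu$.
\end{prop}

We treat poles of higher order first.

\begin{lemma}\label{lem:koebe}
Let $g$ be a non-constant rational function. Let $\eta$ be a differential with at most $p$ poles, all simple and with residues of modulus at most $\kappa$. Suppose the disc of radius $\delta$ about $u\in\CC$ contains no branch value of $g$ and no image of a pole of $\eta$. Then $|\eta/dg|\le4p\kappa/\delta$ on $g^{-1}(u)$.
\end{lemma}

\begin{proof}
Put a pole of $\eta$ at $z=\infty$. Each inverse branch $z(\cdot)$ of $g$ is univalent on the disc and omits the poles $y_j$. Koebe's quarter theorem gives $|z'(u)|/|z(u)-y_j|\le4/\delta$.
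\end{proof}

\begin{lemma}\label{lem:finite}
If some pole is not simple, then $R$ vanishes nowhere on $\mathcal L$, and $r\colon\PL\to\PP(\Lambda_\CC)$ has finite fibers.
\end{lemma}

\begin{proof}
Let $\omega=dG+\eta\in\mathcal L$. Then $G$ is non-constant and vanishes at all zeros of $\omega$. Let $\mathcal N(u)$ be the norm of $\omega/dG=1+\eta/dG$ under $G$. The function $\omega/dG$ equals $1$ at the poles of $G$ and has no zero over $\CC^*$. Hence
\[
\mathcal N(u)^{-1}=\prod_{k=1}^K(1-u_k/u).
\]
Here $K$ is bounded in terms of $\mu$. The $u_k$ are, with repetitions, the points of $\CC^*$ that are branch values of $G$ or images of simple poles of $\omega$.

If $R=0$, then $\mathcal N=1$, so $G$ is branched only over $0$ and $\infty$. Then $\omega=dG$ has a single pole, which we excluded.

Suppose $K>0$ and let $U=\max|u_k|$. The polynomial $\prod(1-u_k\tau)$ has constant term $1$ and a root of modulus $1/U$. By Cauchy's estimates there is a $u$ with $|u|=2U$ and $|\mathcal N(u)^{-1}-1|\ge2^{-K-1}$. Lemma~\ref{lem:koebe} gives $|\eta/dG|\le4p|R|/U$ over this $u$, where $|R|$ is the maximum norm. Therefore $U\ll|R|$.

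On a fiber of $R|_{\mathcal L}$, the $u_k$ thus range over a bounded constructible subset of $\CC$, which is finite. By Riemann's existence theorem there are finitely many possible covers $G$. All marked points lie over a fixed finite set, so there are finitely many marked curves.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:height}]
By Lemmas~\ref{lem:arith} and~\ref{lem:finite} we may assume that all poles are simple. Choose $0\ne\ell\in L_s\cap\Lambda$ and renumber so that $|\ell_p|$ is maximal. Choose a coordinate over $\Qb$ with $y_p=\infty$, and scale so that
\[
\omega=\frac{\prod_i(z-x_i)^{e_i}}{\prod_{j<p}(z-y_j)}\,dz,\qquad R_p=-1 .
\]
The weights $\gamma_j=-\ell_j/\ell_p$ satisfy $|\gamma_j|\le1$ and $\sum_{j<p}\gamma_j=1$. For a set $A$ of finite marked points, let $n(A)$ be the sum of the orders of $\omega$ at these points. Let $R(A)$ and $\gamma(A)$ be the sums of the $R_j$ and the $\gamma_j$ over the poles in $A$. Since $\ell\in L_s$,
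\begin{equation}\label{eq:res}
R(A)=0\ \Longrightarrow\ \gamma(A)=0 .
\end{equation}

Fix a place $v$ of a field of definition. Write $O_v(1)$ for a quantity which is zero if $v$ is finite and bounded in terms of $\mu$ otherwise. A set $A$ of at least two finite marked points splits into two non-empty parts such that $\log|a-a'|_v=\log\diam A+O_v(1)$ for $a,a'$ in different parts. If $n(A)\ge-1$, one of the parts has $n\ge0$.

The set $A_0$ of all finite marked points has $n(A_0)=-1$. Repeated splitting gives
\[
A_0\supsetneq A_1\supsetneq\dots\supsetneq A_q=\{x\},\qquad n(A_k)\ge0\quad(k\ge1).
\]
In particular $x$ is a zero of $\omega$. Put $\rho_k=\diam A_k$. We claim that if $0<k<q$ and $R(A_k)\ne0$, then
\begin{equation}\label{eq:gap}
0\le\log(\rho_{k-1}/\rho_k)\le\log^+|R(A_k)|_v^{-1}+O_v(1).
\end{equation}

We may assume that $\log(\rho_{k-1}/\rho_k)$ exceeds a suitable $O_v(1)$. Take the circle about $x$ of radius $2\rho_k$ if $v$ is infinite, and of radius decreasing to $\rho_k$ if $v$ is finite. It separates $A_k$ from the other marked points. On it (in the limit, for finite $v$),
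\[
\log|\omega/dz|_v=-\log\rho_0+\sum_{i=1}^kn(A_i)\log\frac{\rho_i}{\rho_{i-1}}+O_v(1)\le-\log\rho_0+O_v(1).
\]
Cauchy's estimate for the Laurent coefficient $R(A_k)$ gives $\log|R(A_k)|_v\le\log(\rho_k/\rho_0)+O_v(1)$. This proves \eqref{eq:gap}.

Summation by parts also gives
\[
\sum_{j<p}\gamma_j\log|x-y_j|_v=\log\rho_0-\sum_{k=1}^{q-1}\gamma(A_k)\log\frac{\rho_{k-1}}{\rho_k}+O_v(1).
\]
The left side does not change if $x$ is replaced by $x_0$, because the $w_i^\ell$ are roots of unity. By \eqref{eq:res} and \eqref{eq:gap},
\[
\log\rho_0\le\sum_{j<p}\gamma_j\log|x_0-y_j|_v+\sum_{R(A)\ne0}\log^+|R(A)|_v^{-1}+O_v(1).
\]
Sum over $v$ with the usual weights. The first term on the right disappears by the product formula, and the rest is $\ll1+h(r(s))$. On the left we obtain the projective height of the vector of all differences of finite marked points. It bounds $h(s)$ up to a constant factor.
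\end{proof}

\section{Andr\'e--Oort for one-parameter residues}

\subsection{Large Galois orbits in tori}
Let $T=\Gm^k$ and $\xi\in T(\Qb)$. Let $M(\xi)\subseteq\ZZ^k$ be the lattice of characters that are trivial at $\xi$. Let $H(\xi)\ge2$ be minimal such that $M(\xi)$ is generated by vectors of maximum norm at most $H(\xi)$. Masser's Theorem $\Gm$ in \cite{Mas}, with Dobrowolski's lower bound for heights \cite{Dob}, gives
\begin{equation}\label{eq:masser}
H(\xi)\ll\bigl([\QQ(\xi):\QQ](1+h(\xi))\bigr)^{c(k)}.
\end{equation}
We also use the following two theorems.

\smallskip
\noindent\emph{Ax's theorem} \cite{Ax}. Let $v$ be a holomorphic map of generic rank $d$ from a connected manifold to $\Lie T$. Let $T_0$ be the smallest subtorus such that $\exp v$ takes values in one coset of $T_0$. Then $\operatorname{trdeg}_\CC\CC(v,\exp v)\ge\dim T_0+d$.

\smallskip
\noindent\emph{Weak Zilber--Pink} \cite[Thm.~4.6]{Kir}. For an algebraic family of irreducible subvarieties $Y\subseteq T$ there are finitely many proper subtori with the following property. If an irreducible $Y_0\subseteq Y$ lies in a coset of a subtorus $T_0$ and $\dim T_0-\dim Y_0<\dim T-\dim Y$, then $Y_0$ lies in a coset of one of them.

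\smallskip
The next statement is a version in families of the argument of \cite{HP}.

\begin{prop}\label{prop:count}
Let $(Y_\beta)$ be an algebraic family of locally closed subvarieties of $T$, and let $\varepsilon>0$. There are a constant $c$ and a finite set $\mathcal T$ of subtori with the following property. If $Y_\beta$ is defined over a number field $K$, and $\xi\in Y_\beta(\Qb)$ satisfies $[K(\xi):K]>cH(\xi)^\varepsilon$, then for some $T'\in\mathcal T$
\begin{equation}\label{eq:exc}
\dim_\xi(Y_\beta\cap\xi T')\ge\max\{1,\rk M(\xi)|_{T'}\}.
\end{equation}
\end{prop}

\begin{proof}
Apply weak Zilber--Pink to the components of the closures $\overline Y_\beta$. Apply it again, inside each resulting subtorus $T'$, to the components of the varieties $\xi^{-1}\overline Y_\beta\cap T'$, and continue. Let $\mathcal T$ consist of $T$ and all the subtori so obtained.

Let $Y_0\subseteq\overline Y_\beta$ be irreducible, and let $T_0$ be minimal such that $Y_0$ lies in a coset of $T_0$. Then there is an irreducible $Y'$ with $Y_0\subseteq Y'\subseteq\overline Y_\beta$, lying in a coset of some $T'\in\mathcal T$, such that
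\begin{equation}\label{eq:defect}
\dim T'-\dim Y'\le\dim T_0-\dim Y_0 .
\end{equation}
Indeed, start with $T'=T$, and pass to a smaller member of $\mathcal T$ as long as \eqref{eq:defect} fails.

For a real $k\times k$ matrix $M$, call $\xi\in Y_\beta$ \emph{exceptional} if \eqref{eq:exc} holds for some $T'\in\mathcal T$, with the rank of $M$ on $\Lie T'$ on the right. This is a semialgebraic condition on $(\xi,\beta,M)$. Hence the sets
\[
D_{\beta,M}=\left\{(q,v)\in\RR^k\times\CC^k\ \middle|\
\begin{gathered}\operatorname{Re}v\in[0,1)^k,\quad Mv=q,\\ e^{2\pi iv}\in Y_\beta\text{ is not exceptional}\end{gathered}\right\}
\]
form a family definable in $\RR_{\mathrm{an},\exp}$.

Given $\xi$, choose $M$ whose rows lie in $M(\xi)$, span $M(\xi)_\QQ$ and have norm at most $H(\xi)$. Suppose $\xi$ is not exceptional. Then neither are its conjugates over $K$. They give $[K(\xi):K]$ points of $D_{\beta,M}$ with distinct $v$ and with $q\in\ZZ^k$, $|q|\le kH(\xi)$. The counting theorem \cite[Cor.~7.2]{HP} provides a $c$, independent of $(\beta,M)$, such that more than $cH(\xi)^\varepsilon$ such points force a definable path in $D_{\beta,M}$ with $q$ semialgebraic and $v$ non-constant. After restriction the path is real analytic.

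Let $Y_0$ be the Zariski closure of the arc $e^{2\pi iv}$, and let $T_0$ be as above. The path $v$ lies in a translate of $\Lie T_0$, and $Mv$ lies in an algebraic curve. Thus $\operatorname{trdeg}\CC(v)\le\dim T_0-\rk M|_{T_0}+1$. Ax's theorem gives $\dim Y_0\ge\rk M|_{T_0}$. By \eqref{eq:defect},
\[
\dim Y'\ge\rk M|_{T_0}+\dim T'-\dim T_0\ge\rk M|_{T'} .
\]
Also $\dim Y'\ge1$. So the points of the arc are exceptional, a contradiction.
\end{proof}

\subsection{Families over a curve}
Write $X^*(T)$ for the character lattice of $T$. In the next proposition everything is defined over $\Qb$.

\begin{prop}\label{prop:curve}
Let $Z$ be a smooth affine curve and $E\subseteq X^*(T)\otimes\mathcal O_Z$ a subbundle of rank $e$. Let $S\subseteq T\times Z$ be irreducible and locally closed, with projection to $T$ in no proper algebraic subgroup. Suppose $S$ has a generic sequence $(\xi_n,r_n)$ with
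\[
h(r_n)\to\infty,\qquad h(\xi_n)\ll h(r_n),\qquad E_{r_n}\subseteq M(\xi_n)\otimes\Qb .
\]
Then $\dim S\ge e+1$.
\end{prop}

\begin{proof}
We use induction on $\dim T$ and pass to subsequences freely. Let $K$ be a number field of definition. Let $F\subseteq X^*(T)_\QQ$ be the smallest subspace with $E\subseteq F\otimes\mathcal O_Z$.

Suppose first that $F\subseteq M(\xi_n)_\QQ$ for all $n$. This includes the case $\dim T=0$. Let $T_F$ be the quotient of $T$ with character lattice $F\cap X^*(T)$. The $\xi_n$ become torsion in $T_F$, so $S\to T_F$ is dominant by Laurent's theorem. It is not generically finite, since $h(r_n)$ is unbounded. Hence $\dim S>\dim F\ge e$.

Now suppose that $F\not\subseteq M(\xi_n)_\QQ$ for all $n$, and put $H_n=H(\xi_n)$. By Cramer's rule there is a cocharacter $a_n$ of norm $\ll H_n^{\dim T}$ that kills $M(\xi_n)$ but not $F$. Fix finitely many sections generating $E$. For one of them, say $\sigma$, the function $\langle a_n,\sigma\rangle$ on $Z$ is non-zero and vanishes at $r_n$.

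Take its norm under a fixed finite map $Z\to\mathbb A^1$. This is a non-zero polynomial of bounded degree, whose coefficients are fixed polynomials in $a_n$. Thus $[K(r_n):K]$ is bounded and
\[
h(\xi_n)\ll h(r_n)\ll\log H_n .
\]
It follows that $H_n\to\infty$. By \eqref{eq:masser}, $[K(\xi_n,r_n):K(r_n)]\gg H_n^\delta$ for some $\delta>0$.

Apply Proposition~\ref{prop:count} with $\varepsilon<\delta$ to the fibers of $S\to Z$. We obtain a fixed subtorus $T'\ne1$ for which \eqref{eq:exc} holds at all $\xi_n$. Let $S'$ be the closure of the image of $S$ in $T/T'\times Z$. After shrinking $Z$, the intersection of $E$ with $X^*(T/T')\otimes\mathcal O_Z$ is a subbundle $E'$, of rank $e'$ say. The sequence is generic, so for large $n$
\[
\dim S-\dim S'=\dim_{\xi_n}(S_{r_n}\cap\xi_nT')\ge\rk M(\xi_n)|_{T'}\ge e-e'.
\]
The image of $\xi_n$ in $T/T'$ has relation lattice $M(\xi_n)\cap X^*(T/T')$. So $(S',E')$ satisfies the hypotheses, and $\dim S'\ge e'+1$ by induction.
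\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We may assume that $\dim S>0$ and that $S$ has a generic sequence $s_n$ of non-exact arithmetic points. Then $S\subseteq\PL$, and $S$ is defined over $\Qb$. If $L_{s_n}=L_S$ infinitely often, then $S$ is cyclotomic by Lemma~\ref{lem:cyc}.

Otherwise $r(S)$ is a curve, and $r_n=r(s_n)$ lies on a rational hyperplane not containing it. So the $r_n$ have bounded degree, and $h(r_n)\to\infty$ by Northcott's theorem.

Let $\tau T$ be the smallest torsion coset containing $w(S)$, with $\tau$ torsion. Locally on $S$, the map $v=\frac1{2\pi i}\log w$ takes values in $V=v_0+\Lie T$, with $v_0$ rational. View $v$ as an $m$-tuple of linear forms on $\Lambda_\CC$. By \eqref{eq:per}, the projectivized periods are
\begin{equation}\label{eq:model}
[v_1(R):\dots:v_m(R):R].
\end{equation}
For $r=[R]$, let $E_r\subseteq X^*(T)\otimes\CC$ be spanned by the $m$ forms $v\mapsto v_i(R)$ on $\Lie T$. Over a dense smooth affine open set $Z\subseteq r(S)$ these spaces form a bundle of some rank $e$. Put $\xi_n=\tau^{-1}w(s_n)$. Lemma~\ref{lem:arith} and Proposition~\ref{prop:height} verify the hypotheses of Proposition~\ref{prop:curve}. Hence $\dim S\ge e+1$.

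Let $\mathcal A$ be the closure of the set of points \eqref{eq:model} with $[R]\in Z$ and $v\in V$. It is defined over $\Qb$, has dimension $e+1$ and contains the periods of $S$. So $\dim S=e+1$ and $S$ is $\Qb$-bi-algebraic.

Over $Z$, the variety $\mathcal A$ is a family of $e$-dimensional linear spaces. This family extends over the smooth completion of $Z$. Thus over each point of $r(S)$ it consists of finitely many such spaces. The components of the fibers of $r|_S$ have dimension $e$, so they are linear.

Finally, if $S$ is a curve then $e=0$. This means that $w_{L_S}$ is a torsion constant on $S$, so $S$ is cyclotomic in this case too. The converse is in Lemma~\ref{lem:cyc}.
\end{proof}

\section{Strata with few poles}

\begin{proof}[Proof of Theorem~\ref{thm:poles}(1)]
Families of exact differentials defined over $\Qb$ are $\Qb$-bi-algebraic. So it suffices to show, for $m\ge1$ and $p\in\{2,3\}$, that there are only finitely many non-exact arithmetic points. Suppose not.

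Since $\sum b_j=2+\sum e_i\ge4$, some pole is not simple. By Lemma~\ref{lem:finite} we have $p=3$, and infinitely many of the points lie on a curve $S\subseteq\PL$ that dominates $\PP(\Lambda_\CC)=\PP^1$. Then $L_S=\Lambda_\QQ$. By Theorem~\ref{thm:one}, $w(S)$ is dense in a torsion coset.

Place the poles at $0,1,\infty$. Where $w$ is torsion, $|x_i|=|x_0|$ and $|x_i-1|=|x_0-1|$ for all $i$. Two distinct circles meet in at most two points, so $m=1$.

Now use the coordinates \eqref{eq:two}. The residue theorem for $G\,dz/z$ gives
\begin{equation}\label{eq:G}
G(0)=\sum_j\Res_{y_j}\bigl(\log(z/y_j)\,\omega\bigr),
\end{equation}
where each logarithm vanishes at $y_j$. Consider a point of the torus at which two poles $y_j,y_k$ coincide and the third is distinct. Nearby, \eqref{eq:G} is the sum of $R_k\log(y_j/y_k)$ and a holomorphic function, as one sees by integrating $\log(z/y_j)\omega$ around both poles. The residue $R_k$ is a unit times $(y_j-y_k)^{1-b_j-b_k}$. So $G(0)\to\infty$ unless $b_j=b_k=1$. On the closure of $w(S)$, such a collision can therefore involve only simple poles.

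Parametrize the coset injectively by $y_j=c_jt^{a_j}$. At most one value of $t$ makes all three poles collide. If two exponents were equal, the third pole would collide with each of the other two separately, and all poles would be simple. So we may assume $a_1<a_2<a_3$.

The equation $y_1=y_3$ has at least two solutions. Hence $b_1=b_3=1$ and $b:=b_2\ge2$. Every collision involving $y_2$ is then a triple collision. Thus $a_2-a_1=a_3-a_2=1$, and we can normalize to $y=(t^{-1},1,t)$. With $\tau=t+t^{-1}-2$ we have $(z-t)(z-t^{-1})=(z-1)^2-\tau z$. Formula \eqref{eq:G} becomes
\[
G(0)=-\sum_{k\ge0}\tau^{-k-1}\Res_{z=1}\bigl(z^{e_1-k-1}(z-1)^{2k-b}\log z\,dz\bigr).
\]
The sum is finite. For $k=\lfloor b/2\rfloor-1$, the residue equals $1$ if $b$ is even and $e_1-k-\frac32\neq0$ if $b$ is odd. So $G(0)$ does not vanish identically, contradicting $S\subseteq\PL$.
\end{proof}

\section{Strata with simple zeros}

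Until the proof of Theorem~\ref{thm:iso}, all zeros and poles are simple. The height of a subspace of $\Lambda_\QQ$ is that of its Pl\"ucker coordinates. Our goal is the following.

\begin{prop}\label{prop:height2}
Let $s_n\in\PH(\Qb)$ and $L_{s_n}\subseteq L_n\subseteq\Lambda_\QQ$. Suppose that $w_{L_n}(s_n)$ is torsion and $1+h(L_n)=o(h(s_n))$. Then some fixed subspace $L$ satisfies $L_{s_n}\subseteq L\subseteq L_n$ for infinitely many $n$.
\end{prop}

For $\xi\in\Gm^k(\Qb)$ and $\chi\in\RR^k$, put $\|\xi^\chi\|=\sum_v\bigl|\sum_j\chi_j\log|\xi_j|_v\bigr|$, with the usual weights on the places. This is a seminorm in $\chi$. It is $\ll|\chi|h(\xi)$, and it equals $2h(\xi^\chi)$ for integral $\chi$. The next lemma is the mechanism behind Habegger's bounded height theorem \cite{Hab}.

\begin{lemma}\label{lem:hab}
Let $X\subseteq\Gm^k$ be irreducible of dimension $d$, with a generic sequence $\xi_n$ such that $h(\xi_n)\to\infty$. Let $\chi_1,\dots,\chi_d\in\RR^k$ satisfy $\|\xi_n^{\chi_i}\|=o(h(\xi_n))$. Then the forms $d\log\xi^{\chi_i}$ are dependent at every smooth point of $X$.
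\end{lemma}

\begin{proof}
Suppose they are independent on a small compact ball $B\subseteq X$. For a large integer $Q$, choose $a_i\in\ZZ^k$ with $|a_i-Q\chi_i|\le1$. Let $\varphi=(\xi^{a_i})_i\colon X\to\Gm^d$. The pullback of Haar measure has mass $\gg Q^{2d}$ on $B$. The image $\varphi(B)$ lies in a region $\bigl|\log|z_i|\bigr|\ll Q$, of measure $\ll Q^d$. Hence $\deg\varphi\gg Q^d$.

On the closure of the graph of $\varphi$ in $\PP^k\times\PP^d$, let $H_1,H_2$ be the two hyperplane classes. Then $H_2^d\gg Q^d$, and $H_2^{d-1}H_1\ll Q^{d-1}$ by B\'ezout's theorem. Siu's criterion \cite[Thm.~2.2.15]{Laz} says that a difference $D-D'$ of nef classes is big if $D^d>d\,D^{d-1}D'$. So $H_2-cQH_1$ is big, for a rational $c>0$ independent of $Q$.

For large $n$ it follows that $h(\varphi(\xi_n))\ge cQh(\xi_n)-O_Q(1)$. But the hypothesis gives $h(\varphi(\xi_n))\le(C+o(1))h(\xi_n)$, with $C$ independent of $Q$. This is impossible for $Q>C/c$.
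\end{proof}

Embed $\PH$ in the torus $\TT$ whose coordinates are all cross-ratios of the marked points. For $\ell,\ell'\in\Lambda_\RR$, consider the $\CC^p$-valued one-form $\theta_{\ell,\ell'}$ on $\PH$ with $j$-th component
\[
\sum_{k\ne j}(\ell'_j\ell_k-\ell_j\ell'_k)\,d\log\frac{y_j-y_k}{x_0-y_k}.
\]
The coefficients sum to zero, so this is a constant combination of logarithmic differentials of cross-ratios. Fixing such an expression, we view $\theta_{\ell,\ell'}$ as a linear map on $\Lie\TT$. For integral $\ell,\ell'$ its components are the logarithmic differentials of the tame symbols of $f_\ell$ and $f_{\ell'}$.

Given a holomorphic disc $\Delta\to\PH$ with parameter $t$, define closed meromorphic forms on $\Delta\times\PP^1$ by
\[
\tilde\eta_\ell=\sum_j\ell_j\,d\log\frac{z-y_j(t)}{x_0(t)-y_j(t)}.
\]
The form $\tilde\eta_\ell$ restricts to $\eta_\ell$ on the fibers and to $d\log w_i^\ell$ on the section $x_i$.

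\begin{lemma}\label{lem:symbol}
Suppose that $d\log w_i^\ell=d\log w_i^{\ell'}=0$ on $\Delta$ for all $i$. Then $\theta_{\ell,\ell'}(\partial_t)\in\CC R$ at each point of $\Delta$. If this vector vanishes identically, then $\tilde\eta_\ell\wedge\tilde\eta_{\ell'}=0$.
\end{lemma}

\begin{proof}
Write $\tilde\eta_\ell\wedge\tilde\eta_{\ell'}=dt\wedge\omega'$. On each fiber, $\omega'$ is regular away from the $y_j$. There it has at most simple poles, with residue vector $\theta_{\ell,\ell'}(\partial_t)$. Both one-forms kill the tangent vector of the section $x_i$, so $\omega'$ vanishes at every $x_i$. The zeros of $\omega$ are simple. Hence $\omega'/\omega$ has no poles and is constant on the fiber.
\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigid}
There is an $\varepsilon=\varepsilon(\mu)>0$ with the following property. Let $W\subseteq\Lambda_\RR$ have dimension at least $2$. Let $L\subseteq\Lambda_\CC$ be a subspace whose unit vectors all lie within $\varepsilon$ of $W_\CC$. Suppose that on $\Delta$ we have $R\in L$, and that all $d\log w_i^\ell$ and $\theta_{\ell,\ell'}$ with $\ell,\ell'\in W$ vanish. Then $\Delta\to\PH$ is constant.
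\end{lemma}

\begin{proof}
We first show that all fibers cover one fixed curve. Let $\tilde\eta_1,\dots,\tilde\eta_k$ correspond to a basis of $W$. By Lemma~\ref{lem:symbol}, $\tilde\eta_j=g_j\tilde\eta_1$ for meromorphic functions $g_j$. The forms are closed, so $dg_j\wedge\tilde\eta_1=0$. Then $dg_2=g_0\tilde\eta_1$ for some $g_0$, and $dg_0\wedge\tilde\eta_1=0$ as well. The map $(g_0,g_2,\dots,g_k)$ therefore has rank one. On each fiber $g_2$ is non-constant, of degree less than $p$.

After shrinking $\Delta$, all fibers have the same image under this map. Let $C\cong\PP^1$ be its normalization and $g\colon\Delta\times\PP^1\to C$ the induced map, of degree $d<p$ on the fibers. Since $\tilde\eta_j=g_j\,dg_2/g_0$, we have $\tilde\eta_\ell=g^*\eta^0_\ell$ for fixed forms $\eta_\ell^0$ on $C$, linear in $\ell\in W_\CC$. These forms have at most simple poles, at a finite set $P\subset C$ which we take minimal. The $\tilde\eta_\ell$ vanish on the section $x_i$, so $u_i=g(x_i)$ is constant.

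Now consider \emph{all} pairs consisting of a point $s\in\PH$ with $R\in L$ and a map $g\colon\PP^1\to C$ of degree $d$ such that
\[
g(x_i)=u_i,\qquad g^*\eta^0_\ell=\eta_\ell\quad(\ell\in W).
\]
These conditions are constructible. It suffices to show that only finitely many $s$ occur. Choose a coordinate $u$ on $C$ in which $P$ and the $u_i$ are finite, and scale $\omega$ so that $|R|=1$. Every point over $P$ is a pole of $\omega$, so
\[
\Nm_g(\omega/dg)=\frac{\prod_i(u-u_i)}{U(u)\prod_{q\in P}(u-q)^d}.
\]
Here $U$ is a polynomial of degree at most $3p$. Its roots are the points of $\CC\setminus P$ that are branch values of $g$ or images of poles of $\omega$.

At a pole $y_j$ over $q\in P$, the value of $(g-q)\omega/dg$ is $R_j$ divided by the local degree of $g$. It has modulus at most $1$. Hence $|U(q)|$ has a positive lower bound independent of $(s,g)$, for every $q\in P$.

For an upper bound, choose $\ell\in W_\CC$ with $|R-\ell|\le\varepsilon\le\frac12$. Some $|\ell_j|$ is at least $\frac12$, so $|\Res_q\eta_\ell^0|\ge1/(2p)$ for some $q\in P$. For a small $\rho$ independent of $(s,g)$, we get
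\[
|\eta^0_\ell/du|\ge\frac1{8p\rho}\qquad\text{for }\rho\le|u-q|\le2\rho .
\]
This annulus contains a circle about $q$ at distance at least $\rho/c_1$ from $P$ and from the roots of $U$, where $c_1$ depends only on $\mu$. Over the circle, Lemma~\ref{lem:koebe} gives $|(\omega-\eta_\ell)/dg|\le4pc_1\varepsilon/\rho$. If $\varepsilon\le1/(64p^2c_1)$, then $|\omega/dg|\ge1/(16p\rho)$ there. So $U$ is bounded on the circle, and its coefficients are bounded independently of $(s,g)$.

The two bounds keep the roots of $U$ out of a fixed neighborhood of $P$. As $(s,g)$ varies, these roots form a constructible subset of $\CC$, which must be finite. So the branch values of $g$ and the images of all marked points lie in a fixed finite set. Only finitely many $s$ occur.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:height2}]
Pass to a subsequence on which $L_n\otimes\RR$ converges to some $W$ in a real Grassmannian. We have $\dim W\ge2$, since otherwise $h(s_n)\ll1+h(L_n)$ by Proposition~\ref{prop:height}.

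We may assume that the same Pl\"ucker coordinates of $L_n$ are non-zero for all $n$. Let $c_n\in\Gm^k$ be the vector of their ratios. We may also assume that $(s_n,c_n)$ is generic in an irreducible variety $X\subseteq\PH\times\Gm^k$. Each $(s,c)\in X$ determines a subspace $L_c\subseteq\Lambda_\CC$ containing $R(s)$.

Every $\ell\in W$ is a limit of vectors $\ell_n\in L_n\otimes\RR$. Therefore
\[
\|w_i^\ell(s_n)\|=\|w_i^{\ell-\ell_n}(s_n)\|=o(h(s_n)).
\]
Also $h(c_n)=o(h(s_n))$. By Lemma~\ref{lem:hab}, the local map $\bigl(c,(\log w_i^\ell)_{i,\ell\in W}\bigr)$ has rank less than $\dim X$. On a dense smooth Zariski open set its rank is constant, so its level sets are manifolds of positive dimension. Let $\mathcal U$ be a non-empty analytic open subset of this set on which $L_c$ is as close to $W_\CC$ as Lemma~\ref{lem:rigid} requires.

Fix $(s,c)\in\mathcal U$. Let $F$ be the germ of the level set through it, viewed inside $\TT$. Let $Y$ be the Zariski closure of $F$, and $sT'$ the smallest coset containing $Y$. Let $V\subseteq\Lie T'$ be the span of all tangent spaces of $F$. It lies in the common kernel $V'\subseteq\Lie T'$ of the forms $d\log w_i^\ell$, $\ell\in W$. Ax's theorem gives
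\[
\dim Y+\dim V\ge\dim T'+\dim F .
\]
On the other hand, $F$ is the intersection of $Y$ with the germ of $s\exp V'$, so
\[
\dim F\ge\dim Y+\dim V'-\dim T'.
\]
Hence $V=V'$. Thus $V$ is determined by $T'$, and only countably many $V$ occur as $(s,c)$ varies.

By Lemma~\ref{lem:rigid}, $E=\theta_{\ell,\ell'}(V)$ is non-zero for some $\ell,\ell'$ in a fixed basis of $W$. By Lemma~\ref{lem:symbol}, $E$ is the span of the residue vectors along $F$. In particular
\[
R(s)\in E\subseteq L_c .
\]
For fixed $E$ this is a Zariski closed condition on $(s,c)$, and there are countably many possible $E$. By Baire's theorem, one $E$ satisfies it on all of $X$. The smallest rational subspace $L$ whose complexification contains $E$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Replacing $S$ by the closure of its arithmetic points, we may assume it is defined over a number field $K$. An isolated exact point is a component of the exact locus of $S$, so there are finitely many of these. Let $s$ be isolated and non-exact, and put $\xi=w(s)$.

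We start with (2). Apply Proposition~\ref{prop:count} to the family $Y_L=w(S\cap\PL\cap\{R\in L\})$, where $L$ ranges over all subspaces of $\Lambda_\CC$. The member given by $L_s$ is defined over $K$.

Suppose that \eqref{eq:exc} holds at $\xi$, and let $Y\ni s$ be a component realizing it. The characters defining $w_{L_s}$ lie in $M(\xi)_\QQ$. So $w_{L_s}(Y)$ lies in a torsion coset of dimension at most $\rk M(\xi)|_{T'}\le\dim Y$. Either $Y$ dominates this coset, or the fiber of $w_{L_s}|_Y$ has a positive-dimensional component through $s$. In both cases $s$ lies on a positive-dimensional cyclotomic subvariety of $S$, a contradiction.

Therefore $[K(s):K]\ll_\varepsilon H(\xi)^\varepsilon$ for every $\varepsilon>0$. With \eqref{eq:masser} this gives
\begin{equation}\label{eq:small}
H(\xi)\ll(1+h(s))^{c'}
\end{equation}
for some constant $c'$, and (2) follows.

For (1), suppose first that some pole is not simple. On $\mathcal L$ the function $G$ has degree $\sum(b_j-1)=m+3-p$ and at least $m+1$ zeros. So $\mathcal L$ is empty unless $p=2$, and then $\PL$ is finite by Lemma~\ref{lem:finite}.

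Now let all poles be simple, and suppose there are infinitely many isolated points $s_n$. By (2) and Northcott's theorem, $h(s_n)\to\infty$. Let $L_n$ be the largest subspace for which $w_{L_n}(s_n)$ is torsion. It is obtained from $M(w(s_n))$ by linear algebra, so \eqref{eq:small} gives $h(L_n)\ll\log h(s_n)$.

By Proposition~\ref{prop:height2} there is a fixed $L$ such that $L_{s_n}\subseteq L$ and $w_L(s_n)$ is torsion for infinitely many $n$. The closure of these points has a positive-dimensional component, which is cyclotomic by Lemma~\ref{lem:cyc}. This contradicts isolation.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Counterexamples in genus zero}

\begin{proof}[Proof of Theorem~\ref{thm:poles}(2)]
Use the coordinates \eqref{eq:two}, with all $b_j=1$. The residues are part of a coordinate system, so $r\colon\PH\to\PP^{p-2}$ is a submersion with one-dimensional fibers. Some ratio $y_j/y_k$ is non-constant along some fiber. By symmetry the same holds for $y_1/y_2$. Thus $(r,y_1/y_2)$ is \'etale on a dense open subset of $\Gm^p/\Gm$. Choose a torsion point $(\zeta_1,\dots,\zeta_p)$ in this subset.

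For $1\le k\le p-2$, let $S$ be the variety on which $y_3,\dots,y_{k+2}$ vary freely and $y_j=\zeta_j$ for all other $j$. Its torsion points are Zariski dense, and they are arithmetic by Lemma~\ref{lem:arith}.

The map $r|_S$ is generically finite, so the ratios of the residues have transcendence degree $k$. The relative period is $\sum R_j\log y_j$, with all $R_j\ne0$. The functions $\log y_3,\dots,\log y_{k+2}$ are algebraically independent over $\CC(S)$. Hence the ratios of all periods have transcendence degree $k+1$, and $S$ is not bi-algebraic.
\end{proof}

\begin{example}[A residue variety which is not cyclotomic]
In $\PH(1,1,-1^4)$, let $S$ be a component of the preimage under $r$ of a smooth conic with infinitely many rational points. It is bi-algebraic. The fibers over rational points are unions of cyclotomic curves, so arithmetic points are Zariski dense in $S$.

If $S$ were cyclotomic, some $w_1^\ell$ with $\ell\ne0$ would be constant on it. Along a general fiber of $r|_S$ the cross-ratio of the poles is non-constant, so any two poles $y_j,y_k$ can be made to collide. Exactly one zero follows them, at a distance comparable to $|y_j-y_k|$ from both. Constancy of $w_1^\ell$ then forces $\ell_j+\ell_k=0$ for all $j\ne k$, so $\ell=0$.
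\end{example}

\subsection{Counterexamples in holomorphic strata}\label{sec:hol}
We use cyclic covers whose Jacobians have a fixed part. Such families were studied by McMullen \cite{McM} and used by Deroin and Matheus \cite{DM} to construct non-linear bi-algebraic varieties. The two below are those of the Eierlegende Wollmilchsau and the Ornithorynque.

\begin{proof}[Proof of Theorem~\ref{thm:hol}]
Let $N\in\{4,6\}$, $\zeta=e^{2\pi i/N}$ and $E=\CC/\ZZ[\zeta]$. The curve
\[
C_t\colon y^N=x(x-1)(x-t)
\]
has genus $1+N/2$ and the automorphism $\sigma(x,y)=(x,\zeta y)$. Its quotient by $\sigma^2$ is the Legendre curve, so each isomorphism class occurs for only finitely many $t$.

The $\zeta$-eigenspace of $H^1(C_t,\CC)$ has as a basis the holomorphic forms $dx/y^{N-1}$ and $x\,dx/y^{N-1}$ \cite[Lemma~2.1]{DM}. Its sum with its complex conjugate is defined over $\QQ$. So it is the cotangent space of a quotient $A_t$ of the Jacobian. The period lattice of $A_t$ is free of rank two over $\ZZ[\zeta]$, acting by scalars. Hence $A_t\cong E^2$.

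Apply this to the geometric generic fiber. After replacing the $t$-line by a finite cover of an open subset, we obtain a morphism $a$ over $\Qb$ from the total space of the family to $E^2$. We normalize it to send $(x,y)=(0,0)$ to $0$, so that $a\circ\sigma=\zeta a$.

The function field of $a(C_t)$ contains the ratio $x$ of the two forms, and $\sigma$ acts on it with order $N$. So $a|_{C_t}$ is birational onto its image. Since $C_t$ varies in moduli, $a$ is dominant.

Let $\mathcal C$ be the surface of pairs $(t,P)$, where $P\in C_t$ is a finite point with $y(P)\ne0$. The differential
\[
\omega_{t,P}=(x-x(P))\,\frac{dx}{y^{N-1}}
\]
has simple zeros at the $N$ points $\sigma^jP$. This gives a map $\mathcal C\to\PH(1^N)$ with finite fibers.

Let $u_1,u_2$ be the coordinates on $\CC^2\to E^2$. A common constant multiple of $du_1,du_2$ is defined over $\Qb$. So $\omega_{t,P}$ is proportional to $a^*(\alpha_1du_1+\alpha_2du_2)$, for a morphism $\alpha=[\alpha_1:\alpha_2]\colon\mathcal C\to\PP^1$ over $\Qb$. If $u$ is a logarithm of $a(t,P)$, the period from $P$ to $\sigma^jP$ is $(\zeta^j-1)(\alpha_1u_1+\alpha_2u_2)$, modulo $\ZZ[\zeta]\alpha_1+\ZZ[\zeta]\alpha_2$. Up to a constant linear embedding over $\Qb$, the projectivized periods are therefore
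\begin{equation}\label{eq:hol}
[\alpha_1:\alpha_2:\alpha_1u_1+\alpha_2u_2].
\end{equation}
If $a(t,P)$ is torsion and $(t,P)$ is defined over $\Qb$, then $u\in\QQ(\zeta)^2$ and $\omega_{t,P}$ is arithmetic.

Periods are local coordinates, so \eqref{eq:hol} has generic rank two and $\alpha$ is non-constant. After possibly exchanging the factors of $E^2$, there is a dense Zariski open subset of $\mathcal C$ on which $a$ is \'etale and $\partial\alpha/\partial u_1\ne0$. It contains a point over a torsion point $(\tau_1,\tau_2)$. Let $D$ be the component of $a^{-1}(E\times\{\tau_2\})$ through this point.

The curve $D$ is defined over $\Qb$ and dominates $E$, so it has infinitely many arithmetic points. On $D$ the function $\alpha_2/\alpha_1$ is rational and non-constant, and $u_2$ is constant. The function $u_1$ is a non-constant abelian integral of the first kind, hence transcendental over $\CC(D)$. Thus the image of $D$ under \eqref{eq:hol} is Zariski dense in $\PP^2$. The closure of the image of $D$ in the stratum is not bi-algebraic. This settles $g=3$ and $g=4$.

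For $g\ge5$, take $N=4$ and pull back along connected covers of degree $d\ge2$. Unramified covers have genus $2d+1$, and covers simply branched over $P$ and $\sigma P$ have genus $2d+2$. The corresponding Hurwitz spaces are finite over $D$ and defined over $\Qb$. The zeros upstairs are the preimages of the zeros downstairs. So the periods upstairs and downstairs are constant rational linear combinations of each other, and both properties persist.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ax} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971), 252--268.
\bibitem{Baker} A.~Baker, \emph{Transcendental number theory}, Cambridge University Press, 1975.
\bibitem{BT} B.~Bakker and J.~Tsimerman, \emph{Functional transcendence of periods and the geometric Andr\'e--Grothendieck period conjecture}, arXiv:2208.05182.
\bibitem{Baldi} G.~Baldi, \emph{What makes an algebraic curve special?}, arXiv:2502.06366.
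\bibitem{Ben} F.~Benirschke, \emph{Bi-algebraic geometry of strata of differentials in genus zero}, arXiv:2310.07523.
\bibitem{DM} B.~Deroin and C.~Matheus, \emph{Non-linear bi-algebraic curves and surfaces in moduli spaces of Abelian differentials}, arXiv:2303.00642.
\bibitem{Dob} E.~Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. 34 (1979), 391--401.
\bibitem{Hab} P.~Habegger, \emph{On the bounded height conjecture}, Int. Math. Res. Not. (2009), 860--886.
\bibitem{HP} P.~Habegger and J.~Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 813--858.
\bibitem{Ing} P.~Ingram, \emph{A finiteness result for post-critically finite polynomials}, Int. Math. Res. Not. (2012), 524--543.
\bibitem{Kir} J.~Kirby, \emph{The theory of the exponential differential equations of semiabelian varieties}, Selecta Math. 15 (2009), 445--486.
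\bibitem{KL} B.~Klingler and L.~Lerer, \emph{Abelian differentials and their periods: the bi-algebraic point of view}, arXiv:2202.06031.
\bibitem{Lau} M.~Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. 78 (1984), 299--327.
\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.
\bibitem{MM} J.~March\'e and G.~Maurin, \emph{Singular intersections of subgroups and character varieties}, arXiv:1406.2862.
\bibitem{Mas} D.~Masser, \emph{Linear relations on algebraic groups}, in: New advances in transcendence theory, Cambridge University Press, 1988, 248--262.
\bibitem{McM} C.~McMullen, \emph{Braid groups and Hodge theory}, Math. Ann. 355 (2013), 893--946.
\bibitem{PZ} J.~Pila and U.~Zannier, \emph{Rational points in periodic analytic sets and the Manin--Mumford conjecture}, Rend. Lincei Mat. Appl. 19 (2008), 149--162.
\end{thebibliography}

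\end{document}
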